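# A short proof of the Frankl–Wang theorem on $r$-wise $t$-intersecting families, with the optimal constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frankl and Wang proved that for $r\ge3$ and $n\ge (Ct)^{1/(r-1)}(k-t)+k$, an $r$-wise $t$-intersecting family of $k$-subsets of an $n$-set has at most $\binom{n-t}{k-t}$ members. Their constant is $C=2.5$ for $r=3,4$ and $C=2$ for $r\ge5$. We prove this by one short induction on $n$, using only shifting, Pascal's identity and the classical Erdős–Ko–Rado theorem. The proof is the same for all $r\ge3$. It gives $C=1$, which is the smallest possible constant for each $r$.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$. A family $\mathcal F\subseteq\binom{[n]}k$ is *$r$-wise $t$-intersecting* if $|F_1\cap\dots\cap F_r|\ge t$ for all $F_1,\dots,F_r\in\mathcal F$, not necessarily distinct. The basic example is the *full $t$-star*, which consists of the $\binom{n-t}{k-t}$ sets containing a fixed $t$-set. Let $n_0(k,r,t)$ be the least integer such that the full $t$-star is a largest $r$-wise $t$-intersecting family for all $n\ge n_0(k,r,t)$.

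### Previous results

For $r=2$, the work of Erdős, Ko and Rado [2], Frankl [4] and Wilson [10] gives the threshold $(t+1)(k-t+1)$. For $t=1$, Frankl [3] showed that the star is largest when $n\ge rk/(r-1)$. Balogh and Linz [1] showed that $n>(t+r-1)(k-t-r+3)$ suffices in general. Frankl and Wang obtained the correct exponent of $t$ for every $r$.

**Theorem A** (Frankl–Wang [7, Theorem 1.5]). *With $C=2.5$ for $r=3,4$ and $C=2$ for $r\ge5$,*
$$n_0(k,r,t)\le (Ct)^{1/(r-1)}(k-t)+k .$$

More is known when $r=3$. Tokushige [9] treated $t\ge26$ and large $n$. Frankl and Wang [8] recently determined the exact threshold for $t\ge42$ by a much longer argument.

The only proof of Theorem A that I know is the original one. It encodes sets as lattice paths, shows that these paths hit a certain line, counts them by the reflection principle, and estimates the resulting series. For $r\ge5$ it also needs a second theorem, the exact bound for 3-wise 2-intersecting families with $n>2k$. That theorem occupies Sections 4 and 5 of [7]. It uses a comparison between two kinds of random walk, the Chernoff bound, a shadow inequality, Hilton's inequality for cross-intersecting families, and a decomposition into seven parts.

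### What is new

We give a proof that needs none of these tools and yields a stronger statement.

**Theorem 1.** *Let $r\ge3$, $k\ge t\ge1$ and $n\ge\lfloor t^{1/(r-1)}(k-t)\rfloor+k$. Then every $r$-wise $t$-intersecting family $\mathcal F\subseteq\binom{[n]}k$ satisfies $|\mathcal F|\le\binom{n-t}{k-t}$. In particular,*
$$n_0(k,r,t)\le t^{1/(r-1)}(k-t)+k .$$

This contains Theorem A for all values of the parameters. It does not supersede the exact thresholds in the special cases mentioned above.

The new idea is to keep $t$ fixed and prove the bound $\binom{n-t}{k-u}$ for $r$-wise $u$-intersecting families, for all $u\ge t$ at once. For $u>t$ the induction step is Pascal's identity. For $u=t$ it is a union bound over the $t$ points of $[t]$.

The only result used without proof is the following.

**Erdős–Ko–Rado theorem** [2]. *If $N\ge2a\ge2$, a family of pairwise intersecting $a$-subsets of an $N$-set has at most $\binom{N-1}{a-1}$ members.*

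## 2. Two standard facts about shifting

Shifting is due to Erdős, Ko and Rado [2]. The arguments in this section are standard (see [5]) and are included for completeness.

Let $i<j$. For a set $F$ with $j\in F$ and $i\notin F$, put $F'=(F\setminus\{j\})\cup\{i\}$. The *$(i,j)$-shift* of $\mathcal F$ replaces each such member $F$ by $F'$, unless $F'$ already belongs to $\mathcal F$. A family is *shifted* if no shift changes it. In a member of a shifted family, we may therefore replace any element by a smaller absent element and stay in the family.

A shift preserves $|\mathcal F|$. If it changes $\mathcal F$, it decreases $\sum_{F\in\mathcal F}\sum_{x\in F}x$. Hence finitely many shifts make any family shifted.

**Lemma 2.** *For $r\ge2$, a shift of an $r$-wise $u$-intersecting family is $r$-wise $u$-intersecting.*

*Proof.* Let the $(i,j)$-shift take $F_1,\dots,F_r\in\mathcal F$ to $G_1,\dots,G_r$. We may assume $|\bigcap G_h|<|\bigcap F_h|$. Then $j$ lies in every $F_h$, some set (say $F_1$) has moved, and $i\notin\bigcap G_h$ (say $i\notin G_2$). So $F_2$ contains $j$, misses $i$, and did not move, which means that $F_2'\in\mathcal F$. Now
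$$G_1\cap\dots\cap G_r=F_1\cap F_2'\cap F_3\cap\dots\cap F_r,$$
since both sides miss $i$ and $j$ and agree elsewhere. The right side has at least $u$ elements. ∎

Write $\mathcal F(i)=\{F\setminus\{i\}: i\in F\in\mathcal F\}$ and $\mathcal F(\bar i)=\{F\in\mathcal F: i\notin F\}$. Both are families on the $n-1$ points of $[n]\setminus\{i\}$.

**Lemma 3.** *If $\mathcal F$ is shifted and $r$-wise $u$-intersecting, and $i\in[u]$, then $\mathcal F(\bar i)$ is $r$-wise $(u+r-1)$-intersecting.*

*Proof.* Take $F_1,\dots,F_r\in\mathcal F(\bar i)$. We modify $F_1,\dots,F_{r-1}$ in turn and leave $F_r$ unchanged. At step $h$, the current intersection has at least $u\ge i$ elements and misses $i$, so it contains some $x>i$. Replace $x$ by $i$ in $F_h$. The new set is in $\mathcal F$. The intersection loses $x$ and gains nothing, because $i\notin F_r$. After $r-1$ steps at least $u$ common elements remain, so there were at least $u+r-1$ at the start. ∎

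## 3. The proof

Fix $r\ge3$ and $t\ge1$, and put $c=t^{1/(r-1)}\ge1$. A binomial coefficient with a negative lower index is $0$. Theorem 1 is the case $u=t$ of the following statement.

**Theorem 4.** *Let $n\ge k\ge t$ and $u\ge t$ be integers with*
$$n-k+1>c\,(k-u).\tag{1}$$
*Then every $r$-wise $u$-intersecting family $\mathcal F\subseteq\binom{[n]}k$ satisfies*
$$|\mathcal F|\le\binom{n-t}{k-u}.$$

*Proof.* We use induction on $n$, for all $k$ and $u$ simultaneously. If $k<u$ then $\mathcal F$ is empty, and if $k=u$ then $|\mathcal F|\le1$. These cases include the base case $n=t$. So let $k>u$. Then (1) gives $n-k\ge k-u\ge1$. By Lemma 2 we may assume that $\mathcal F$ is shifted.

For $s\ge1$, replacing $(n,k,u)$ by $(n-1,k,u+s)$ preserves (1), since the left side drops by $1$ and the right side by $cs\ge1$. Lemma 3 and the induction hypothesis therefore give
$$|\mathcal F(\bar i)|\le\binom{n-t-1}{k-u-s}\qquad\text{for } i\in[u],\ 1\le s\le r-1.\tag{2}$$

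**Case $u>t$.** The family $\mathcal F(1)$ is $r$-wise $(u-1)$-intersecting, and $(n-1,k-1,u-1)$ satisfies (1). By the induction hypothesis and (2) with $s=1$,
$$|\mathcal F|=|\mathcal F(1)|+|\mathcal F(\bar1)|\le\binom{n-t-1}{k-u}+\binom{n-t-1}{k-u-1}=\binom{n-t}{k-u}.$$

**Case $u=t$.** Put $a=k-t$ and $b=n-k$. Then $n-t=a+b$, $\;1\le a\le b$, and $b+1>ca$.

If every member of $\mathcal F$ contains $[t]$, we are done. Otherwise, take $H\in\mathcal F$ with $[t]\not\subseteq H$. No $F,G\in\mathcal F$ satisfy $F\cap G=[t]$, since then $|F\cap G\cap H|<t$, although $r\ge3$. So the $a$-sets $F\setminus[t]$ with $[t]\subseteq F\in\mathcal F$ are pairwise intersecting. By the Erdős–Ko–Rado theorem there are at most $\binom{a+b-1}{a-1}$ of them.

Every other member of $\mathcal F$ lies in $\mathcal F(\bar i)$ for some $i\in[t]$. Thus (2) with $s=r-1$ gives
$$|\mathcal F|\le\binom{a+b-1}{a-1}+t\binom{a+b-1}{a-r+1}.\tag{3}$$

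The last term is smaller than $\binom{a+b-1}{a}$. This is clear if $a<r-1$, and otherwise
$$\frac{\binom{a+b-1}{a-r+1}}{\binom{a+b-1}{a}}=\prod_{j=0}^{r-2}\frac{a-j}{b+r-2-j}\le\Big(\frac a{b+r-2}\Big)^{r-1}\le\Big(\frac a{b+1}\Big)^{r-1}<\frac1{c^{r-1}}=\frac1t .$$
Hence $|\mathcal F|<\binom{a+b-1}{a-1}+\binom{a+b-1}{a}=\binom{n-t}{k-t}$. ∎

This completes the proof of Theorem 1, and so of Theorem A.

## 4. Remarks

**The full $t$-star is the only extremal family in Theorem 1.** Suppose that $\mathcal F$ is contained in no full $t$-star. Then any two members share at least $t+1$ points, because an intersection of size exactly $t$ would lie in every member. By Lemma 2 with $r=2$, this property survives shifting. In the shifted family, the sets $F\setminus[t]$ with $[t]\subseteq F$ are therefore pairwise intersecting. So (3) holds, and $|\mathcal F|<\binom{n-t}{k-t}$.

**The constant $C=1$ is optimal for every $r\ge3$.** As in [7], consider the $r$-wise $t$-intersecting family
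$$\mathcal A=\Big\{F\in\tbinom{[n]}k:\ |F\cap[t+r]|\ge t+r-1\Big\}.$$
Fix $0<C<1$ and put $n=\lceil (Ct)^{1/(r-1)}(k-t)\rceil+k$. As $k\to\infty$ with $t$ fixed, $k/n$ tends to $p=1/(1+(Ct)^{1/(r-1)})$, and
$$\frac{|\mathcal A|}{\binom{n-t}{k-t}}\ \ge\ (t+r)\frac{\binom{n-t-r}{k-t-r+1}}{\binom{n-t}{k-t}}\ \longrightarrow\ (t+r)\,p^{r-1}(1-p).$$
As $t\to\infty$, this limit tends to $1/C>1$. So for large $t$, and then large $k$, the family $\mathcal A$ is larger than the full $t$-star. Theorem A is thus false for every constant $C<1$.

**Sources of the ideas.** Separating the members that contain $[t]$, and bounding them as an intersecting family, is a step taken from [7]. The bound in Theorem 4 has the same shape as Frankl's bounds $\binom n{k-u}$ [4] and $\binom{n-1}{k-u}$ [6] for 2-wise $u$-intersecting families. The case $u>t$ is an inductive counterpart of the reflection argument in [4]. The gain here comes from having $n-t$ as the upper index. This lets the theorem itself bound the members that miss a point of $[t]$, with no need to classify them further.
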